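\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Exotic cohomology of phase Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Grassmannian over the phase hyperfield, topologized by Anderson and Davis,
is the complex analog of the MacPhersonian. We show that it is very far from
having the homotopy type of the complex Grassmannian. For large $n$ and every
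rank $2\le r\le n-2$, its total mod 2 Betti number is at least $n^{n/9}$. We
also show that its map to the Grassmannian over the tropical phase hyperfield
is not a weak homotopy equivalence.
\end{abstract}

\section{Introduction}

In \cite{AD} Anderson and Davis topologized the sets $\Gr^*(r,F^n)$ of strong
($*=s$) and weak ($*=w$) matroids over a topological hyperfield $F$. Their
examples include two routes from linear algebra to combinatorics:
\begin{enumerate}
\item the map $\R\to\mathbb S$ to the sign hyperfield, and
\item the maps $\C\to\PP\to\Phi$ to the phase and tropical phase hyperfields.
\end{enumerate}
The first route leads to oriented matroids and to the MacPhersonian, which was
proposed as a model for the real Grassmannian (see \cite{MZ}). It carries the
Stiefel--Whitney classes \cite{AD02}, and it has the homotopy type of the real
Grassmannian in rank 2, by Babson \cite{Babson}, and in rank 3, by Dobbins
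\cite{Dobbins}.

The second route leads to the phased matroids of \cite{BKR} and \cite{ADel},
and to maps
\begin{equation}\label{maps}
\Gr(r,\C^n)\longrightarrow\Gr^*(r,\PP^n)\longrightarrow\Gr^*(r,\Phi^n).
\end{equation}
Anderson and Davis proved that the last space is homotopy equivalent to a
Grassmannian over the tropical complex hyperfield, and they left the topology
of the last two spaces as an open problem. The natural hope is that the maps
\eqref{maps} are weak homotopy equivalences. This is true when $r\le1$ or
$r\ge n-1$, since there are then no Grassmann--Pl\"ucker relations
(Lemma~\ref{model}). We show that it is false in every other rank, including
those in which the real analog is a theorem.

\begin{theorem}\label{main}
There is an $n_0$ such that the following hold for all $n\ge n_0$, all
$2\le r\le n-2$, and $*\in\{s,w\}$.
\begin{enumerate}
\item $\dim H^*(\Gr^*(r,\PP^n);\F_2)\ge n^{n/9}$.
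\item The map $\Gr^*(r,\PP^n)\to\Gr^*(r,\Phi^n)$ does not induce an
isomorphism in mod 2 cohomology.
\end{enumerate}
\end{theorem}

The cohomology of $\Gr(r,\C^n)$ has dimension $\binom nr\le2^n$. So nearly all
of the cohomology of the phase Grassmannian is exotic, in the sense that it
vanishes on the complex Grassmannian.

We use Smith theory to pass to rank 2 phased matroids with the symmetry of a
family of concentric squares in $\C$. Such a matroid records how the ratios of
the radii compare, but the comparisons need not come from any actual radii. We
call them a \emph{difference structure}. The heart of the paper is
Section~\ref{sec:diff}, where we build a difference structure that cannot be
deformed to a numerical one unless all of its points collide. Each of the $m!$
ways of labeling its $m$ points then gives a new relative cohomology class.

Several ideas are borrowed. Families of constraints which prevent one another
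from changing underlie the disconnectedness theorems of Santos \cite{Santos}
and Liu \cite{Liu}; see \cite{GK} for a recent disconnectedness theorem for
oriented matroids. Our family is first built as an infinite tree-like object.
We make it finite by identifying vertices with the same recent history, a
device from finite model theory \cite{Rosati,BGO}. Finally, axiom
\eqref{quad} below is a form of the quadruple condition of measurement theory
\cite{KLST}.

Theorem~\ref{main} does not decide whether the composite \eqref{maps} is an
equivalence, nor what happens for $n=\infty$. We return to these questions at
the end.

\section{Phase Grassmannians}

Cohomology is taken with coefficients in $\F_2$, and $\beta(X)$ denotes
$\dim H^*(X)$; likewise for pairs.

\subsection{Definitions}

We recall what we need from \cite{BB} and \cite{AD}. Both $\PP$ and $\Phi$ have
underlying set $S^1\cup\{0\}$. The open sets are the open subsets of $S^1$ and
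the whole set. The phase map $\ph:\C\to S^1\cup\{0\}$ sends $z\ne0$ to $z/|z|$
and $0$ to $0$. In $\PP$ we have $0\in z_1\boxplus\dots\boxplus z_k$ if and
only if $\sum c_jz_j=0$ for some positive reals $c_j$. In $\Phi$ this holds if
and only if all $z_j$ vanish or $0$ is in the convex hull of the nonzero $z_j$.

Let $F\in\{\PP,\Phi\}$. An $F$-matroid of rank $r$ on $[n]$ is a nonzero
alternating function $\varphi:[n]^r\to F$, up to a scalar, whose support is the
set of bases of a matroid and which satisfies the Grassmann--Pl\"ucker
relations. Strong matroids satisfy all of these relations, and weak matroids
the 3-term ones. In rank 2 the two notions agree, and the relations are
\begin{equation}\label{GP}
0\in\varphi(e_1,e_2)\varphi(e_3,e_4)\boxplus-\varphi(e_1,e_3)\varphi(e_2,e_4)
\boxplus\varphi(e_1,e_4)\varphi(e_2,e_3).
\end{equation}
The set $\Gr^*(r,F^n)$ has the subspace topology from projective space over
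$F$. On the open set where a given coordinate is nonzero, we may normalize that
coordinate to be $1$, and the others are then continuous. Duality gives a
homeomorphism $\Gr^*(r,F^n)\cong\Gr^*(n-r,F^n)$, compatible with $\PP\to\Phi$.

\subsection{A semialgebraic model}

Let $X_F(r,n)$ be the set of $[\omega]\in\mathbf P(\Lambda^r\C^n)$ such that
$[\ph\circ\,\omega]\in\Gr^*(r,F^n)$. This is a semialgebraic set containing
$\Gr(r,\C^n)$.

\begin{lemma}\label{model}
For every subspace $A\subseteq\Gr^*(r,F^n)$, the map $\ph^{-1}(A)\to A$ is a
weak homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\sigma:D^k\to A$ be a map with a lift over $\partial D^k$. We extend the
lift. For each $r$-set $B$ let $O_B$ be the open set where $\sigma_B\neq0$.
Let $m_B$ be the absolute value of the $B$-coordinate of the lift, normalized
so that $\sum_Bm_B=1$. Extend $m_B$ by zero to the closed set
$\partial D^k\cup(D^k-O_B)$, extend it to a nonnegative function on $D^k$ by
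Tietze's theorem, and add the distance to that closed set (or add $1$ if the
set is empty). Now $m_B$ is positive exactly on $O_B$, so $[(m_B\sigma_B)_B]$
is a continuous lift.
\end{proof}

\subsection{Reduction to rank 2}

We use the following form of the Smith inequality. If a finite 2-group $G$ acts
semialgebraically on a semialgebraic set $X$, and $X'$ is a closed invariant
semialgebraic subset, then
\[\beta(X^G,X'^G)\le\beta(X,X').\]
This follows from \cite[Theorem III.7.9]{Bredon} by induction on $|G|$.
Consequently, an equivariant inclusion $X_1\subseteq X_2$ of semialgebraic
sets which is a cohomology isomorphism is also one on fixed sets: take
$X=X_1\times[0,1]\cup X_2\times\{1\}$ and $X'=X_1\times\{0\}$.

\begin{lemma}\label{reduce}
Let $r\ge2$ and $2\le k\le n-r+2$.
\begin{enumerate}
\item $\beta(X_\PP(2,k))\le\beta(\Gr^*(r,\PP^n))$.
\item If $\Gr^*(r,\PP^n)\to\Gr^*(r,\Phi^n)$ is a cohomology isomorphism, then
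so is $X_\PP(2,k)\to X_\Phi(2,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Z/2$ act on $X_F(r,n)$ by negating the first $k$ coordinates of $\C^n$.
At a fixed point the parity of $|B\cap[k]|$ is the same for all bases $B$. By
basis exchange, so is $|B\cap[k]|$ itself. Let $A_F\subseteq\Gr^*(r,F^n)$ be
the set of matroids for which this number is always 2. Then $\ph^{-1}(A_F)$ is
open and closed in the fixed set. Moreover $\Gr(2,F^k)$ is a retract of $A_F$,
naturally in $F$: in one direction add $r-2$ coloops and some loops, and in the
other restrict to $[k]$. Now apply Smith theory and Lemma~\ref{model}.
\end{proof}

\section{Difference structures}\label{sec:diff}

\begin{definition}
A \emph{difference structure} on a finite set $V$ is an antisymmetric function
$u:V\times V\to\R$ such that for all $a,b,c,d\in V$,
\begin{equation}\label{quad}
\sign\big(u(a,b)+u(c,d)\big)=\sign\big(u(a,d)+u(c,b)\big).
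\end{equation}
The semialgebraic set of all difference structures on $V$ is denoted by $U$. We
call $u$ \emph{numerical} if $u(a,b)=h(\lambda_b-\lambda_a)$ for some reals
$\lambda_a$ and some odd, strictly increasing function $h$.
\end{definition}

We call \eqref{quad} the \emph{sign} of the quadruple $Q=(a,b,c,d)$. In the
numerical case it is the sign of $\lambda_b+\lambda_d-\lambda_a-\lambda_c$.
Accordingly $b,d$ are the \emph{positive entries} of $Q$ and $a,c$ are its
\emph{negative entries}. The \emph{pairs} of $Q$ are the four ordered pairs
appearing in \eqref{quad}. Taking $c=b$ gives
\begin{equation}\label{three}
\sign\big(u(a,b)+u(b,d)\big)=\sign u(a,d).
\end{equation}
This has two consequences.
\begin{itemize}
\item The relation $u(a,b)\ge0$ is a total preorder on $V$. We say that $a$ and
$b$ are \emph{tied} if $u(a,b)=0$.
\item Let $Q[e\to p]$ be obtained from $Q$ by replacing an entry $e$ by $p$. If
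$e$ is a positive entry, each of the sums in \eqref{quad} changes by an amount
with the sign of $u(e,p)$. For a negative entry the sign is the opposite.
\end{itemize}

The rest of this section proves the following.

\begin{prop}\label{component}
For all $m$ in some infinite arithmetic progression, and $|V|=m$, there is a
nonempty set $C$, open and closed in $U-\{0\}$, such that
\begin{enumerate}
\item all members of $C$ induce the same linear order on $V$, and
\item no member of $C$ is numerical.
\end{enumerate}
\end{prop}

\subsection{A self-supporting family of 4-cycles}

Our set $V$ will be the edge set of a bipartite graph, whose vertices we call
rows and columns. We write $(v,w\,|\,x,y)$ for the 4-cycle with $v$ opposite
$w$ and $x$ opposite $y$. We regard it as a quadruple of edges with positive
entries $vx,wy$ and negative entries $vy,wx$. If $z$ is a further common
neighbor of $v$ and $w$, then this cycle \emph{splits} into the two cycles
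\[(x,z\,|\,v,w)\quad\text{and}\quad(z,y\,|\,v,w).\]
Each old edge lies in exactly one of the two and keeps its sign. Each of $vz$
and $wz$ is positive in one and negative in the other.

\begin{lemma}\label{graph}
There are a finite bipartite graph $H$, a set $\T$ of 4-cycles of $H$, and
integers $\delta(v,x,w)=-\delta(w,x,v)$, one for each walk $v,x,w$, with the
following properties.
\begin{enumerate}
\item For every closed walk $v,x,w,y$, the numbers
\begin{equation}\label{two}
\delta(v,y,w)-\delta(v,x,w)\quad\text{and}\quad\delta(x,w,y)-\delta(x,v,y)
\end{equation}
have the same sign. They are positive if $(v,w\,|\,x,y)\in\T$.
\item Every $T\in\T$ splits into two members of $\T$. Call the members of any
such splitting \emph{successors} of $T$. Then every member of $\T$ can be
reached from every other by passing to successors.
\item $\T$ has two vertex-disjoint members. Every edge of $H$ is a positive
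entry of some member and a negative entry of some member.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{An infinite graph.} Start with one 4-cycle, and call it a cell. For each
cell $c=(v,w\,|\,x,y)$, adjoin a new vertex $z=z(c)$ adjacent to $v$ and $w$,
and declare $(x,z\,|\,v,w)$ and $(z,y\,|\,v,w)$ to be cells, the
\emph{children} of $c$. Continue forever. Give $z$ four pointers: to its
\emph{bases} $b_-(z)=v$ and $b_+(z)=w$, and to its \emph{flanks} $f_-(z)=x$ and
$f_+(z)=y$. We note three facts.
\begin{enumerate}
\item[(a)] Distinct vertices have distinct pairs of bases. Indeed, the newer
vertex in the first pair of a cell determines its parent, and the other vertex
determines which child it is.
\item[(b)] If $c$ is not the initial cell, the common neighbors of $v$ and $w$
are $x,y,z$. Indeed, the newer of $v,w$ has $x,y$ as its only older neighbors.
So any other common neighbor has bases $v,w$, and (a) applies.
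\item[(c)] If we always pass to the child containing the newer flank, then
after four steps each cell consists of the four most recently adjoined
vertices.
\end{enumerate}

Let $N(z)$ be the set of vertices reached from $z$ by at most six pointers. Its
size is bounded. If $c'$ is a child of $c$, then
$N(z(c'))\subseteq N(z(c))\cup\{z(c')\}$. So we can greedily color the vertices
with finitely many colors, injectively on each $N(z)$, using different colors
for rows and columns. By (c) there is a cell $c_0$ such that $N(z(c_0))$
contains none of the four initial vertices. The same is then true of all
descendants of $c_0$.

\emph{The finite graph.} Two vertices \emph{agree to depth $k$} if each word
of at most $k$ pointers leads from them to vertices of the same color. Take the
union of the descendants of $c_0$ and identify vertices that agree to depth 5.
This gives a finite bipartite graph $H'$. Each edge of $H'$ can be directed
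from a vertex to one of its bases. If a vertex of the infinite graph agrees
with the tail to depth $k\le5$, then one of its bases agrees with the head to
depth $k-1$.

For a walk $v,x,w$ put $d(v,x,w)=st$ if $x$ has the color of $b_s(v)$ and $w$
agrees with $f_t(v)$ to depth 1, where $s,t\in\{\pm1\}$. Otherwise put
$d(v,x,w)=0$. Let
\[\delta(v,x,w)=d(v,x,w)-d(w,x,v).\]
This depends on the three vertices only up to agreement to depth 2.

We verify Part 1 for a closed walk of length four in $H'$. It is not a directed
closed walk, as that would repeat a color in some $N(z)$. So it has one source
or two.

Suppose it has two sources $z,z'$, both pointing to $v$ and $w$. Neither source
has the color of a base of $v$ or $w$, so $\delta(v,z,w)=\delta(v,z',w)=0$. We
must show that $\delta(z,v,z')=\delta(z,w,z')$. This is clear if $v$ and $w$
have the same color. If not, the bases of $z$ and of $z'$ have the same two
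colors. By (a) and the choice of coloring, neither source then agrees to depth
1 with a flank of the other, so both numbers vanish.

Suppose it has one source. Lift the two directed paths from the source to the
sink, starting at one representative $z$ of the source. The two lifts end at
vertices of $N(z)$ of the same color, hence at the same vertex. We get a closed
walk in the infinite graph which agrees with ours to depth 2. If it repeats a
vertex, both numbers \eqref{two} vanish. Otherwise, by (b), it is a child of
the cell $(v,w\,|\,x,y)$ which created $z$. Since $x,y$ are the flanks of $z$,
\[\delta(x,w,z)=\delta(z,w,y)=1,\qquad\delta(x,v,z)=\delta(z,v,y)=-1.\]
The newer of $v,w$ has bases $x,y$, and either $w=f_+(v)$ or $v=f_-(w)$. So
\[\delta(v,x,w)=-1,\qquad\delta(v,z,w)=0,\qquad\delta(v,y,w)=1.\]
For either child the numbers \eqref{two} are therefore $2$ and $1$. This proves
Part 1 for $H'$, with positivity on the images of cells.

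\emph{The family $\T$.} Form a finite digraph on the images of cells, with an
arc from the image of each cell to the images of its children. Let $\T$ be a
strongly connected component which no arc leaves, and let $H$ be the union of
its members. Then Part 2 holds. By (c), a cell has a vertex-disjoint descendant
$c'$ four generations later. All eight vertices lie in $N(z(c'))$, so they
remain distinct in $H$. Thus each member of $\T$ is disjoint from another.
Finally, given an edge, follow successors from a member avoiding it to a member
containing it. The edge first appears as a new edge of a splitting, and so it
occurs with both signs.
\end{proof}

\subsection{The example}

Fix vertex-disjoint $T_0,T_1\in\T$. For large $N$, glue copies $H_0,\dots,H_N$
of $H$ along $T_0$, and let $V$ be the edge set of the resulting graph. As $N$
varies, $m=|V|$ runs through an arithmetic progression. Pull $\delta$ back
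along the folding map to $H$. From now on a \emph{cell} is a copy of a member
of $\T$ in some $H_j$. All parts of Lemma~\ref{graph} remain true. Let $S_j$ be
the copy of $T_1$ in $H_j$. Choose an edge $e_0=v_0x_0$ of $S_0$, with $v_0$ a
row, and call the edges of $S_1,\dots,S_N$ \emph{chain edges}.

The idea is as follows. The cells can only degenerate all at once. We place
$S_1,S_2,\dots$ around $e_0$ at geometrically growing scales, and arrange that
degeneration forces $S_1$ and $S_2$ onto $e_0$. The collapse then spreads along
the chain until it has absorbed every point.

Partition the vertices into \emph{blocks}: the set $\{v_0,x_0\}$, the vertex
sets of $S_1,\dots,S_N$, and singletons. Let $[v]$ be the block of $v$. Put
$t_j=(-3/2)^j$. For $j\ge1$, give one row and one column of $S_j$ the offset
$o_v=t_j/2$, and give the other two vertices the offset $-t_j/6$. All other
offsets are $0$. Given a real number $\gamma_B$ for each block $B$, put
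\[\alpha_v=\pm\gamma_{[v]}+o_v,\qquad\lambda(vx)=\alpha_v+\alpha_x,\]
with sign $+$ for rows and $-$ for columns. For $Q=(a,b,c,d)\in V^4$ let
\[\Lambda(Q)=\lambda(b)+\lambda(d)-\lambda(a)-\lambda(c).\]
Let $\bar\lambda(e)$ and $\bar\Lambda(Q)$ be the integral linear forms in the
variables $\gamma_B$ obtained by dropping the offsets.

Choose the $\gamma_B$ independently and uniformly in $[0,|t_N|/10]$. If the
form $\bar\Lambda(Q)$ is nonzero, then $|\Lambda(Q)|\le8$ with probability at
most $160/|t_N|$. There are $O(N^4)$ quadruples, so for large $N$ some choice
avoids all of these events. Fix one, and then move each $\alpha_v$ by less than
$1/100$ so that $1$ and the $\alpha_v$ become linearly independent over
$\mathbb Q$. We now have the following.
\begin{enumerate}
\item[(P1)] If the form $\bar\Lambda(Q)$ is nonzero, then $|\Lambda(Q)|>7$.
\item[(P2)] $\Lambda(Q)=0$ if $Q$ is a 4-cycle or $\{a,c\}=\{b,d\}$. Otherwise
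$\Lambda(Q)$ is irrational.
\item[(P3)] Up to errors less than $1/50$, we have $\lambda(e_0)=0$, the values
of $\lambda$ on $S_j$ are $-t_j/3,\ t_j/3,\ t_j/3,\ t_j$ for $j\ge1$, and
$|\lambda|\le\frac35|t_N|$ on all other edges.
\end{enumerate}

For adjacent edges put $\delta(vy,wy)=\delta(v,y,w)$, and put $\delta=0$ on all
other pairs of edges. For each 4-cycle $(v_0,w\,|\,x_0,y)$ through $e_0$, let
$\tau(w,y)$ be the sign of $\delta(v_0,y,w)-\delta(v_0,x_0,w)$, and put
\[\sigma(v_0y,wy)=\sigma(wx_0,wy)=\tau(w,y).\]
Call these pairs and their reverses \emph{marked}. They involve only edges of
$H_0$ other than $e_0$. Extend $\sigma$ antisymmetrically, and by zero on
unmarked pairs. For small $\eta>0$ define
\[u_0(p,q)=\lambda(q)-\lambda(p)+3\,\sigma(p,q)+\eta\,\delta(p,q).\]

\begin{lemma}\label{example}
For small enough $\eta$, the function $u_0$ is a difference structure in which
every cell is positive. Let $T$ be a cell, $e$ an edge of $T$, and $p\ne e$,
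and put $Q=T[e\to p]$. If $e=e_0$ and $p$ is a chain edge, then $Q$ has the
sign of $\Lambda(Q)+3$. Otherwise it has the sign of $\Lambda(Q)$.
\end{lemma}

\begin{proof}
We compute the two sums in \eqref{quad} for an arbitrary $Q=(a,b,c,d)$. If
$\{a,c\}=\{b,d\}$, both vanish, so we exclude this case. If $Q$ has no marked
pair, then by (P2) either both sums have the sign of $\Lambda(Q)\ne0$, or $Q$
is a 4-cycle and they are $\eta$ times the numbers \eqref{two}. If
$\bar\Lambda(Q)\neq0$, both sums have the sign of $\Lambda(Q)$, by (P1).

Now suppose that $Q$ has a marked pair and $\bar\Lambda(Q)=0$. By
Lemma~\ref{graph}, the definition of $\tau$ is symmetric in rows and columns.
Using this and the symmetries of \eqref{quad}, we may assume that
$(a,b)=(v_0y,wy)$. Then
\[\bar\lambda(c)-\bar\lambda(d)=\gamma_{[w]}-\gamma_{[v_0]}.\]
The block $[w]$ is a single row. Hence $c=wy'$ for some column $y'$, and
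$\bar\lambda(d)=\gamma_{[v_0]}-\gamma_{[y']}$. There are two cases.

\emph{Case 1: $y'\ne x_0$.} Then $d$ joins $v_0$ to a vertex of $[y']$. The
neighbors of $v_0$ other than $x_0$ form singleton blocks, so $d=v_0y'$ and $Q$
is a 4-cycle. The first sum is
\[3\big(\tau(w,y)-\tau(w,y')\big)
+\eta\big(\delta(v_0,y,w)-\delta(v_0,y',w)\big).\]
Its first term is zero or has the sign of its second term. The second sum
involves no marked pair. So both sums have the sign of the numbers \eqref{two}.

\emph{Case 2: $y'=x_0$.} Then $\bar\lambda(d)=0$, so $d$ is $e_0$ or a chain
edge. Thus $Q=(v_0,w\,|\,x_0,y)[e_0\to d]$, and both sums equal
$\Lambda(Q)+3\tau(w,y)+O(\eta)$. If $d$ is a chain edge, the main term is
nonzero by (P2). If $d=e_0$, both sums have sign $\tau(w,y)$, which is the sign
of the numbers \eqref{two}.

So $u_0\in U$, and the cells are positive. Finally suppose that $Q=T[e\to p]$
with $p\neq e$. Then $\Lambda(Q)\ne0$, so $Q$ has the sign of $\Lambda(Q)$
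unless it falls under Case 2 with $d$ a chain edge. No cell contains both a
chain edge and an edge at $v_0$ or $x_0$. So in that case $p=d$ and $e=e_0$.
Conversely, if $e=e_0$ and $p$ is a chain edge, then Case 2 applies. Since $T$
is positive, it gives the sign of $\Lambda(Q)+3$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Proposition~\ref{component}]
Let $U^+$ be the open subset of $U$ on which every cell is positive, and let
$C$ be the component of $U^+$ containing $u_0$. As $U^+$ is semialgebraic, $C$
is open in $U$. If a cell $T=(v,w\,|\,x,y)$ splits at $z$, then
\begin{equation}\label{add}
u(vy,wy)-u(vx,wx)=\big(u(vy,wy)-u(vz,wz)\big)+\big(u(vz,wz)-u(vx,wx)\big).
\end{equation}
The three differences have the signs of $T$ and of its two successors. In the
numerical case the values $\lambda_b+\lambda_d-\lambda_a-\lambda_c$ add in the
same way. They cannot all be positive, since the smallest would be the sum of
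two others. This proves Part 2.

For $e\ne p$ in $V$, let $\mathcal S^+(e,p)$ be the statement that $T[e\to p]$
is positive for every cell $T$ having $e$ as a positive entry. Define
$\mathcal S^-(e,p)$ in the same way, using negative entries. Each statement
defines an open subset of $U^+$. We claim that this subset is also closed.
Indeed, \eqref{add} remains an identity when $e$ is replaced by $p$. It then
expresses a sum for $T[e\to p]$ as a sum for $T'[e\to p]$ plus a sum for $T''$,
where $T'$ is the successor containing $e$ and $T''$ is the other successor. At
a limit point in $U^+$ the first is nonnegative and the second is positive.
This proves the claim, so each statement has a constant truth value on $C$.
Lemma~\ref{example} and (P3) give the following values.
\begin{enumerate}
\item[(i)] If $\lambda(e)<\lambda(p)$, then $\mathcal S^+(e,p)$ is true.
\item[(ii)] If $e\ne e_0$, then one of $\mathcal S^\pm(e,p)$ is false.
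\item[(iii)] If $p$ is an edge of $S_1$ or $S_2$, then both
$\mathcal S^\pm(e_0,p)$ are true.
\end{enumerate}
If $e$ and $p$ were tied at some point of $C$, then both $\mathcal S^\pm(e,p)$
and both $\mathcal S^\pm(p,e)$ would be true there, contradicting (ii). Since
$C$ is connected, Part 1 follows.

It remains to show that a point $u\in U-U^+$ in the closure of $C$ is zero.
Every cell is nonnegative in $u$, and some cell has sign zero. By \eqref{add}
so do its successors, and hence so do all cells. If $\mathcal S^\pm(e,p)$ is
true on $C$, then the corresponding quadruples $T[e\to p]$ are nonnegative in
$u$ while $T$ has sign zero. There is at least one such $T$, so
$\pm u(e,p)\ge0$.

By (i), $\lambda(e)<\lambda(p)$ now implies $u(e,p)\ge0$. So the set $I$ of
points tied with $e_0$ is an interval in the order given by $\lambda$. By
(iii), $I$ contains the edges of $S_1$ and $S_2$. Suppose that it contains
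those of $S_{j-2}$ and $S_{j-1}$. Then it contains points near
$t_{j-2}=\frac49t_j$ and $t_{j-1}=-\frac23t_j$, and hence the three edges of
$S_j$ near $\pm t_j/3$. Since $S_j$ has sign zero, $I$ contains the fourth edge
too. By induction $I$ contains all chain edges. By (P3) every other edge lies
between the points near $t_{N-1}$ and $t_N$. So $I=V$, that is, $u=0$.
\end{proof}

\section{Concentric squares}

We work in rank 2 on the ground set $V\times\Z/4$, and think of $(a,k)$ as a
point $i^kx_a\in\C$ with $x_a>0$. The dihedral group $G$ of order 8 acts on
$X_F(2,4m)$. It is generated by $(a,k)\mapsto(a,k+1)$ and by
$(a,k)\mapsto(a,-k)$ combined with complex conjugation. Let $Y_F$ be the set of
points having a representative $\omega$ with
\[\omega\big((a,k),(b,l)\big)=i^kf_{ab}(l-k),\qquad
f_{ab}(-j)=\overline{f_{ab}(j)}.\]
Such a representative is unique up to a real scalar. The set $Y_F$ is the part
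of the fixed set of $G$ on which the rotation has eigenvalue $i$, so it is open
and closed in the fixed set. Write $Y=Y_\PP$.

Let $\Omega\subseteq Y$ be the open set where, for a suitable representative,
every $f_{ab}(2)$ is negative and every $f_{ab}(1)$ is in the open second
quadrant. For $\omega\in\Omega$ define $\theta=\theta(\omega)$ by
\[\arg f_{ab}(1)=3\pi/4-\theta(a,b).\]
Then $\|\theta\|<\pi/4$ in the maximum norm. Since
$f_{ba}(1)=-i\,\overline{f_{ab}(1)}$, the function $\theta$ is antisymmetric.
Conversely, for antisymmetric $\theta$ with $\|\theta\|<\pi/4$, put
\[\varphi_\theta\big((a,k),(b,l)\big)=
\ph\Big(i^l\sin\big(\tfrac\pi4+\theta(a,b)\big)
-i^k\sin\big(\tfrac\pi4-\theta(a,b)\big)\Big).\]
For $\omega\in\Omega$, the functions $\ph\circ\,\omega$ and
$\varphi_{\theta(\omega)}$ agree whenever $k\ne l$.

Let $L\subseteq Y$ be the set of Pl\"ucker vectors of the configurations
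$(a,k)\mapsto(p_a,i^kq_a)\in\C^2$, where $p,q\in\R^V-\{0\}$. Then
$L\cong\R\mathbf P^{m-1}\times\R\mathbf P^{m-1}$. On $L\cap\Omega$ the numbers
$x_a=q_a/p_a$ are positive and $\theta(a,b)=\arctan(x_b/x_a)-\pi/4$, so
$\theta$ is numerical.

Call a difference structure $\theta$ \emph{concave} if it induces a linear
order and, for all $a<c$ and $b<d$, the sums
\[S=\theta(a,b)+\theta(c,d),\qquad S'=\theta(a,d)+\theta(c,b)\]
either both vanish or satisfy $|S'|<|S|$.

\begin{lemma}\label{squares}
\begin{enumerate}
\item If $\omega\in\Omega$, then $\theta(\omega)\in U$.
\item Suppose that $\theta\in U$ induces a linear order and
$\|\theta\|<\pi/4$. Then $\varphi_\theta$ is a $\PP$-matroid if and only if
$\theta$ is concave.
\end{enumerate}
\end{lemma}

\begin{proof}
For arbitrary $a,b,c,d$, relation \eqref{GP} for $(a,2),(c,0),(b,3),(d,1)$
reads $1\in e^{-iS}\boxplus e^{iS'}$. As $|S|,|S'|<\pi/2$, this says that
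$\sign S=\sign S'$. This proves Part 1.

For Part 2 we list the other sets of four elements, up to the action of $G$.
By \eqref{three}, $\theta(a,b)$ is strictly decreasing in $a$. Order the
elements $(a,0)$ and $(a,2)$ as points $x_a$ and $-x_a$ of the real axis.
\begin{itemize}
\item For four elements of the real axis, in increasing order, the terms of
\eqref{GP} are $1,-1,1$.
\item For elements $e_1<e_2<e_3$ of the real axis and $e_4=(b,1)$, the
arguments of $\varphi_\theta(e_j,e_4)$ increase strictly with $j$ and lie in
$(0,\pi)$. So \eqref{GP} holds.
\item For $(a,0),(c,0),(b,3),(d,1)$ with $a<c$, the relation reads
\[e^{i(\theta(a,b)-\theta(c,d))}\in e^{i(\theta(c,b)-\theta(a,d))}\boxplus i.\]
It holds because
$-\pi/2<\theta(c,b)-\theta(a,d)<\theta(a,b)-\theta(c,d)<\pi/2$.
\item For $(a,0),(c,0),(b,1),(d,1)$ with $a<c$ and $b<d$, the relation reads
$e^{-iS'}\in1\boxplus e^{-iS}$. This is concavity.\qedhere
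\end{itemize}
\end{proof}

Every difference structure without ties can be made concave. Given $u\in U$,
list the distinct values of $|u|$ as $0=s_0<s_1<s_2<\cdots$. The \emph{level}
of $\pm s_k$ is $k$. For $0<t<1$ put $\varepsilon=(1-t)/3$ and
\begin{equation}\label{ray}
\theta_t(a,b)=\tfrac\pi4\,t\,(1-\varepsilon^k)\sign u(a,b),
\qquad k\text{ the level of }u(a,b).
\end{equation}

\begin{lemma}\label{concave}
If $u$ induces a linear order, then $\theta_t$ is a concave difference
structure which gives every quadruple the same sign as $u$ does.
\end{lemma}

\begin{proof}
Signs are preserved because $\theta_t$ is an odd, strictly increasing function
of $u$. To check concavity, drop the factor $\pi t/4$ and assume by symmetry
that $S,S'>0$. The number $u(c,b)$ is strictly smaller than $u(a,b)$ and
$u(c,d)$. Let $k$ be its level. If $u(c,b)\ge0$, then
$S'<2-\varepsilon^k<2-2\varepsilon^{k+1}\le S$.

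Suppose $u(c,b)<0$, so that $S'<\varepsilon^k\le\varepsilon$. If $u(a,b)$ and
$u(c,d)$ are both nonnegative, then $S\ge1-\varepsilon>S'$. Otherwise one of
them is negative, of level $j<k$, and the other is positive, of larger level.
Then $S\ge\varepsilon^j-\varepsilon^{j+1}>\varepsilon^k>S'$.
\end{proof}

Let $\Delta$ be the open simplex with vertex set $V$. Define
$\mu:\Omega\to\Delta$ by taking $\mu_a(\omega)$ proportional to
$|f_{aa}(2)|^{1/2}$. Let $Z$ be the set of $\omega\in\Omega$ for which
$\mu(\omega)$ is the barycenter and $\|\theta(\omega)\|=\pi/8$.

\begin{lemma}\label{closed}
$Z$ is closed in $Y$.
\end{lemma}

\begin{proof}
Let $\omega\in Y$ be a limit of points of $Z$. It suffices to show that
$\omega\in\Omega$. The numbers $f_{aa}(2)$ are all equal, every $f_{ab}(2)$ is
nonpositive, and every nonzero $f_{ab}(1)$ has argument within $\pi/8$ of
$3\pi/4$. Call $a$ \emph{active} if $(a,0)$ is not a loop. We claim that
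$f_{ab}(j)\ne0$ whenever $a,b$ are active and $j\neq0$. Given this, one
$f_{aa}(2)$ is nonzero, so all are, so all of $V$ is active and
$\omega\in\Omega$.

If $f_{ab}(1)=0$, then $(b,1)$ and $(b,3)$ are both parallel to $(a,0)$, so
$f_{bb}(2)=0$. It is therefore enough to rule out $f_{ab}(2)=0$. In that case
$(a,0)$ and $(b,2)$ are parallel, so by \eqref{GP} there is a $\zeta\in S^1$
with $\ph\omega((b,2),e)=\zeta\ph\omega((a,0),e)$ for all $e$. Suppose
$f_{ac}(1)\ne0$. Taking $e=(c,1)$ and $e=(c,3)$ shows that $f_{ac}(1)f_{bc}(1)$
is real and nonzero. This is impossible, since its argument is within $\pi/4$
of $3\pi/2$. So $f_{ac}(1)=f_{ac}(3)=0$ for all $c$. Then all nonloops $(c,l)$
with $l$ odd, including $(a,1)$, are parallel to $(a,0)$. By rotation, those
with $l$ even are parallel to $(a,1)$. This contradicts the rank being 2.
\end{proof}

\section{Exotic cohomology}

Let $V$ and $C$ be as in Proposition~\ref{component}. For $W\subseteq V$ let
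$Y_F(W)\subseteq Y_F$ be the closed set where all elements outside
$W\times\Z/4$ are loops, and put
\[Y'_F=L\cup\bigcup_{a\in V}Y_F(V-\{a\}).\]
We again omit the subscript when $F=\PP$.

Let $D=\Delta\times(0,1)\cong\R^m$. Call a map $g:D\to Y_F$ \emph{admissible}
if, for each neighborhood $O$ of $Y'_F$, it sends the complement of some
compact set into $O$. Define admissible homotopies in the same way. A closed
semialgebraic subset is a neighborhood deformation retract, so
$H^*(Y_F,Y'_F)$ is the colimit of the groups $H^*(Y_F,O)$. An admissible map
therefore induces a homomorphism
\[g^*:H^m(Y_F,Y'_F)\to H^m_c(D)=\F_2,\]
which is unchanged by admissible homotopies.

\begin{prop}\label{many}
$\dim H^m(Y,Y')\ge m!$.
\end{prop}

\begin{proof}
For each permutation $\rho$ of $V$ let $C_\rho$ be the corresponding translate
of $C$. These sets are disjoint, since they induce different orders. Let
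$\Omega_\rho$ be the open set of $\omega\in\Omega$ with
$\theta(\omega)\in C_\rho$, and let $Z_\rho=Z\cap\Omega_\rho$. As $C_\rho$ is
closed in $U-\{0\}$, Lemmas~\ref{squares} and~\ref{closed} show that $Z_\rho$
is closed in $Y$. It is disjoint from $Y'$, because points of $\Omega$ have no
loops and $C_\rho$ has no numerical member. It is the preimage of a point under
\[(\mu,\|\theta\|):\Omega_\rho\to\Delta\times(0,\pi/4).\]
Pulling back the local cohomology class of that point gives a class in
$H^m(\Omega_\rho,\Omega_\rho-Z_\rho)\cong H^m(Y,Y-Z_\rho)$. Let $\xi_\rho$ be
its image in $H^m(Y,Y')$.

Choose $u\in C_\rho$ and define $\theta_t$ by \eqref{ray}. The segment from $u$
to $\theta_t$ lies in $U-\{0\}$, so $\theta_t\in C_\rho$. Number the points of
$V$ from $1$ to $m$ in the order induced by $u$. Let $\ell_t\in L$ be the
Pl\"ucker vector of the configuration $(a,k)\mapsto(1,i^k(1-t)^{-a})$. Let
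$\omega_t$ have the same absolute values as $\ell_t$, and phases
$\varphi_{\theta_t}$. By Lemmas~\ref{squares} and~\ref{concave},
$\omega_t\in\Omega_\rho$. For $w\in\Delta$, let $w\cdot\omega$ be obtained from
$\omega$ by multiplying each $f_{ab}$ by $w_aw_b$. Define
\[g_\rho:D\to Y,\qquad g_\rho(w,t)=w\cdot\omega_t.\]

We check that $g_\rho$ is admissible. Take a sequence in $D$ converging to a
boundary point $(w,t)$. We need a subsequence whose images converge to a point
of $Y'$. If $0<t<1$, then some $w_a$ is zero. The images converge to
$w\cdot\omega_t$, which is nonzero and lies in $Y(V-\{a\})$. As $t\to0$, both
$\theta_t$ and $\theta(\ell_t)$ tend to $0$. As $t\to1$, both tend to
$\frac\pi4\sign u$. In either case the ratios of corresponding coordinates of
$w\cdot\omega_t$ and $w\cdot\ell_t$ tend to $1$, uniformly in $w$. Since
$w\cdot\ell_t$ lies in the compact set $L$, a subsequence converges to a point
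of $L$.

The composite of $g_\rho$ with $(\mu,\|\theta\|)$ is a homeomorphism
$D\to\Delta\times(0,\pi/4)$, so $g_\rho^*\xi_\rho=1$. If $\rho'\ne\rho$, then
$g_\rho$ misses $Z_{\rho'}$, so $g_\rho^*\xi_{\rho'}=0$. Hence the classes
$\xi_\rho$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By duality we may assume that $r\le n/2$. Take the largest $m\le n/8$ to which
Proposition~\ref{component} applies, so $m=n/8-O(1)$. Then Lemma~\ref{reduce}
applies to $k=4|W|$ for every nonempty $W\subseteq V$. Note that $Y_F(W)$ is
open and closed in the fixed set of $G$ on $X_F(2,4|W|)$.

1. Put $\beta_0=\beta(\Gr^*(r,\PP^n))$. The Smith inequality and
Lemma~\ref{reduce} give $\beta(Y(W))\le\beta_0$. Also
$\beta(L\cap Y(W))=|W|^2$. The set $Y'$ is a union of $m+1$ closed
semialgebraic sets, whose intersections are the sets $Y(W)$ and $L\cap Y(W)$.
So Proposition~\ref{many} and the Mayer--Vietoris sequence give
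\[m!\le\beta(Y,Y')\le\sum_{W\subseteq V}
\big(\beta(Y(W))+\beta(L\cap Y(W))\big)\le2^m(\beta_0+m^2).\]
Thus $\beta_0\ge n^{n/8-o(n)}$, which exceeds $n^{n/9}$ for large $n$.

2. Suppose that the map is a cohomology isomorphism. By Lemma~\ref{reduce} and
Smith theory, so is each inclusion $Y(W)\to Y_\Phi(W)$. By Mayer--Vietoris, so
is $(Y,Y')\to(Y_\Phi,Y'_\Phi)$. We will show that $g_\rho$ is admissibly
homotopic in $Y_\Phi$ to a map into $L$. This contradicts
$g_\rho^*\xi_\rho=1$.

Let $\theta_\infty=\frac\pi4\sign u$. Consider the concave difference
structures of norm less than $\pi/4$ which give every quadruple the same sign
as $u$. They form a convex set, closed under multiplication by $t\in(0,1)$. By
Lemma~\ref{concave} its closure contains $\theta_\infty$. So its closure
contains the segment from $\theta_t$ to $t\theta_\infty$. By
Lemma~\ref{squares}, $\theta(\ell_t)$ is concave, and it induces the same order
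as $u$. So the same reasoning, with $\theta(\ell_t)$ in place of $u$, applies
to the segment from $t\theta_\infty$ to $\theta(\ell_t)$.

For $\theta$ on either segment, $\varphi_\theta$ is therefore a limit of
$\PP$-matroids with all coordinates in $S^1$. Such a limit is a $\Phi$-matroid,
because containing $0$ in the convex hull is a closed condition. Move the
phases of $\omega_t$ along the two segments, keeping the absolute values fixed.
This is a homotopy in $Y_\Phi$ from $g_\rho$ to $(w,t)\mapsto w\cdot\ell_t$.
Both segments shrink to a point as $t\to0$ and as $t\to1$, so the homotopy is
admissible by the argument given for $g_\rho$.
\end{proof}

We close with two questions. First, is $\Gr(2,\C^n)\to\Gr(2,\Phi^n)$ a weak
homotopy equivalence? The cycles we constructed are filled in over $\Phi$, so
the tropical phase hyperfield may be the better source of a complex
MacPhersonian. Second, does $\Gr^*(r,\PP^\infty)$ have exotic cohomology? Our
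use of the Smith inequality controls neither the degrees of the classes nor
their behavior under stabilization, so we do not know whether any of them is a
characteristic class of phased matroid bundles.

\end{document}
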